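\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Nil}{\mathfrak N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
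\newtheorem{Remarks}[Theorem]{Remarks}

\begin{document}

\title{The Fiber Ring of a Monomial Ideal and its Nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subset K[x_1,\ldots,x_n]$ be a monomial ideal of analytic spread $\ell$, generated in degrees at most $d$. Singla described the reduced fiber ring of an extremal ideal as an inverse limit of semigroup rings. We prove this for every monomial ideal, and we show that the fiber ring itself is the inverse limit of thickenings of these rings. For fixed $n$ the thickness needed has order exactly $d^{n-1}$. The nilradical is generated in degrees at most $\ell$, and its $d^{\ell-1}$-th power is zero. The first bound is sharp. The second is asymptotically sharp, and holds for all graded ideals in characteristic zero. For the Newton polyhedron of any zero-dimensional monomial ideal, we determine which associated primes and depths occur among the fiber rings of monomial ideals having that polyhedron up to dilation.
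\end{abstract}

\maketitle

\section*{Introduction}

Let $A=K[x_1,\ldots,x_n]$ be a polynomial ring over a field, let $\mm=(x_1,\ldots,x_n)$, and let $I$ be a nonzero proper graded ideal, generated in degrees at most $d$. The fiber ring $\Fc(I)=\bigoplus_{k\geq0}I^k/\mm I^k$ records the minimal generators of the powers of $I$. We write $\ell=\dim\Fc(I)$ for the analytic spread of $I$, and $\Nil$ for the nilradical of $\Fc(I)$.

Suppose that $I$ is a monomial ideal with minimal monomial generating set $G(I)$. Each compact face $F$ of the Newton polyhedron $\conv(I)$ gives a semigroup ring $K[F]=K[x^at: x^a\in G(I),\ a\in F]$. Singla \cite[Theorem 4.9]{S} proved that
\[
\Fc(I)_{\red}\cong\varprojlim_F K[F]
\]
if $I$ is \emph{extremal}, that is, if the exponents of all its generators are vertices of $\conv(I)$. Recently Polini, Sammartano and Ulrich \cite[Section 6]{PSU} described $\Fc(I)_{\red}$ for arbitrary monomial ideals, by means of fiber rings of subideals attached to the facets. Their description extends Singla's formula to $\mm$-primary ideals, and they ask whether the formula extends to all monomial ideals. Both results concern the fiber ring modulo its nilpotent elements. Our aim is to treat all monomial ideals and to keep the nilpotent elements.

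In Section 2 we show that $\Nil$ is generated in degrees at most $\ell$. Thus the first $\ell$ powers of $I$ decide whether $\Fc(I)$ is reduced. Fewer powers do not suffice, even for extremal ideals.

In Section 3 we prove in Theorem \ref{index} that
\[
\Nil^{\,d^{\ell-1}}=0.
\]
The exponent involves neither the number of variables nor the number of generators. In characteristic zero the result holds for all graded ideals. For $d>\ell\geq2$ we give monomial ideals which require the exponent $(d-1)(d-2)^{\ell-2}$.

In Section 4 we determine the structure of $\Fc(I)$. For $q\geq1$ we define a thickening $K_q[F]$ of $K[F]=K_1[F]$. Our main result, Theorem \ref{limit}, says that Singla's formula holds for every monomial ideal, which answers the question in \cite{PSU}, and that
\[
\Fc(I)\cong\varprojlim_F K_q[F]\qquad\text{for}\quad q\geq\min\{\ell d^{2\ell-1},\ n^3(2nd)^{n-1}\}.
\]
For fixed $n$ the order $d^{n-1}$ is best possible. We do not know whether the exponent $2\ell-1$ in the first bound can be lowered to $\ell-1$, at the cost of a constant depending only on $\ell$.

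In Section 5 we ask what else the Newton polyhedron says about $\Fc(I)$. Singla observed that its face lattice does not decide reducedness \cite[Example 4.8]{S}. In two variables, Herzog, Qureshi and Saem \cite{HQS} studied families with reduced Cohen--Macaulay fiber ring, and families with fiber ring of depth zero. Theorem \ref{ass} settles the question for associated primes and depth in the $\mm$-primary case, $n\geq2$. Up to dilation of a given polyhedron, the embedded primes can be placed on any set of nonmaximal compact faces, and the depth can be any number compatible with them. The fiber ring can also be made reduced and Cohen--Macaulay. Example \ref{tripod} shows that this last statement fails without the $\mm$-primary hypothesis.

\section{Some Preliminaries on Monomials in the Fiber Ring}

Let $I$ be a nonzero proper monomial ideal with $G(I)=\{f_1,\ldots,f_s\}$, where $f_j=x^{a_j}$. Then $\conv(I)=\conv\{a_1,\ldots,a_s\}+\RR^n_{\geq0}$. We denote by $\Fc_c$ the set of its compact faces, including the empty face, which has dimension $-1$. We order $\RR^n$ componentwise. We write $a(i)$ for the coordinates of a vector $a$, $|a|$ for their sum, and $e_1,\ldots,e_n$ for the unit vectors.

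We have $\Fc(I)=\Rc/\mm\Rc$, where $\Rc=A[It]$. The classes of the elements $x^bt^k$ with $x^b\in G(I^k)$ form a $K$-basis of $\Fc(I)$, and we call them its \emph{nonzero monomials}. So $\Fc(I)$ is $\ZZ^{n+1}$-graded, with components of dimension at most one. Let $y_j$ be the class of $f_jt$. Each nonzero monomial $v$ can be written as $v=y^u$ with $u\in\NN^s$. We call any such $u$ a \emph{factorization} of $v$.

For $w\in\RR^n_{>0}$ put $h(w)=\min_j\langle w,a_j\rangle$, and let $F_w$ be the face of $\conv(I)$ on which $\langle w,\cdot\rangle=h(w)$. The $F_w$ are exactly the nonempty compact faces. We set
\[
\delta_w(x^bt^k)=\langle w,b\rangle-kh(w).
\]
This function is additive and nonnegative on the monomials of $\Rc$, and positive on those of $\mm\Rc$. We use it also for the nonzero monomials of $\Fc(I)$.

Let $\Sigma$ be the family of all $\tau\subset\{1,\ldots,s\}$ such that $\{a_j:j\in\tau\}$ is contained in a compact face. We put $y_\tau=\prod_{j\in\tau}y_j$, and for $F\in\Fc_c$ we put
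\[
\pp_F=(y_j:a_j\notin F)\subset\Fc(I),\qquad I_F=(f_j:a_j\in F)\subset A.
\]
For extremal ideals, part (a) of the next lemma is \cite[Theorem 4.3]{S}. The quotient in (b) also appears in \cite[Section 3]{T}.

\begin{Lemma}\label{basic}
{\rm (a)} The element $y^u$ is nilpotent if and only if $\supp u\notin\Sigma$.

{\rm (b)} One has $\Fc(I)/\pp_F\cong K[F]$, and the ideals $\pp_F$, $F\in\Fc_c$, are all the $\ZZ^{n+1}$-graded prime ideals of $\Fc(I)$.
\end{Lemma}

\begin{proof}
(a) If $a_j\in F_w$ for all $j\in\supp u$, then $\delta_w$ vanishes on all powers of $\prod(f_jt)^{u(j)}$. Hence none of them lies in $\mm\Rc$.

If $\supp u\notin\Sigma$, then $p=\sum u(j)a_j/|u|$ lies in the relative interior of an unbounded face. This face has some $e_i$ as a direction of recession, so $p-\eps e_i\in\conv(I)$ for a rational $\eps>0$. Thus $p\geq\eps e_i+\sum\lambda_ja_j$ for rational $\lambda_j\geq0$ with sum $1$. Clearing denominators, we see that a power of $y^u$ is zero.

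(b) The isomorphism is clear for $F=\emptyset$. If $F=F_w$, then $\pp_F$ is spanned by the nonzero monomials with $\delta_w>0$. The remaining ones are the monomials of $K[F]$, which gives the isomorphism.

Let $\pp$ be a $\ZZ^{n+1}$-graded prime. It is generated by the $y_j$ which it contains. By (a), the set $\tau=\{j:y_j\notin\pp\}$ belongs to $\Sigma$. If $\tau$ is empty, then $\pp=\pp_\emptyset$. Otherwise the barycenter of $\{a_j:j\in\tau\}$ lies in the relative interior of a compact face $F$ containing this set. It is therefore a convex combination of all the $a_j\in F$, with positive rational coefficients. So a power of $y_\tau$ is divisible by each $y_j$ with $a_j\in F$. This gives $\tau=\{j:a_j\in F\}$ and $\pp=\pp_F$.
\end{proof}

It follows that each associated prime of $\Fc(I)$ is some $\pp_F$, and that $\Nil=\bigcap_F\pp_F$. We also recover the formula of Bivi\`a-Ausina \cite{BA} (see \cite[Corollary 4.10]{S}):
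\begin{equation}\label{spread}
\ell=1+\max\{\dim F:F\in\Fc_c\}.
\end{equation}

\section{A description of the generators of the nilradical}

We keep the notation of Section 1.

\begin{Theorem}\label{generators}
Each minimal set $\tau\notin\Sigma$ has at most $\ell$ elements. In particular, $\Nil$ is generated in degrees at most $\ell$.
\end{Theorem}

\begin{proof}
We may assume that $\tau=\{1,\ldots,p\}$ with $p\geq2$. For $j\in\tau$ choose $w_j\in\RR^n_{>0}$ such that $F_{w_j}$ contains all $a_i$ with $i\in\tau\setminus\{j\}$. Then $a_j\notin F_{w_j}$, so we can scale $w_j$ to get $\langle w_j,a_j\rangle-h(w_j)=1$. The affine map
\[
\psi:\RR^n\to\RR^p,\qquad a\mapsto(\langle w_j,a\rangle-h(w_j))_{j\in\tau},
\]
sends $\conv(I)$ into $\RR^p_{\geq0}$, and $a_1,\ldots,a_p$ to the unit vectors. By \eqref{spread} it suffices to find a compact face whose image has dimension $p-1$.

If $\psi(a)=0$ for some $a\in\conv(I)$, then $a\in F_{w_1}$. In this case $\psi(F_{w_1})$ contains $0,e_2,\ldots,e_p$, and we are done.

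Otherwise the $p$-dimensional polyhedron $Q=\psi(\conv(I))+\RR^p_{\geq0}$ does not contain $0$. So it has a facet defined by an inequality $\langle\lambda,z\rangle\geq c$ with $c>0$. Since $e_j\in Q$, all $\lambda(j)$ are positive. Hence this facet equals $\psi(F_w)$ for $w=\sum\lambda(j)w_j\in\RR^n_{>0}$, and again we are done.

Finally, by Lemma \ref{basic}(a), $\Nil$ is generated by the $y_\tau$ with $\tau\notin\Sigma$ minimal.
\end{proof}

\begin{Corollary}\label{reduced}
The following conditions are equivalent:
\begin{enumerate}
\item $\Fc(I)$ is reduced;
\item $I^k=\sum_{F\in\Fc_c}I_F^k$ for all $k\geq1$;
\item $I^k=\sum_{F\in\Fc_c}I_F^k$ for $k=1,\ldots,\ell$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Lemma \ref{basic}(a), the elements of $G(I^k)$ which lie in no $I_F^k$ give a basis of $\Nil_k$. Now apply Theorem \ref{generators}.
\end{proof}

The number $\ell$ in (3) cannot be lowered.

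\begin{Example}
Let $n\geq2$ and $b=(3,1,\ldots,1)$. The ideal $I=(x_1^{n+3},\ldots,x_n^{n+3},x^b)$ is extremal and has $\ell=n$. For $w=(1,\ldots,1)+e_i/b(i)$ the face $F_w$ contains all exponents except $(n+3)e_i$. As $|b|<n+3$, no compact face contains the exponents of all the pure powers. Hence $\Nil=(y_1\cdots y_n)$.

Suppose that a product of $n$ generators properly divides $(x_1\cdots x_n)^{n+3}$. By degree it involves $x^b$. Then it involves no pure power, so it equals $x^{nb}$. This is impossible because $3n>n+3$. Thus $\Nil$ is nonzero and begins in degree $\ell$.
\end{Example}

\section{The index of nilpotency}

In this section $I$ is any nonzero proper graded ideal generated in degrees at most $d$. Let $\MM=(\mm,It)\subset\Rc=A[It]$. Then
\[
\gr_\MM(\Rc)=\bigoplus_{a,b\geq0}\mm^aI^b/\mm^{a+1}I^b,
\]
and $\Fc(I)$ is the subring given by $a=0$. So we can study $\Nil$ inside the tangent cone of a domain. The first lemma follows the Cayley--Hamilton method which Vasconcelos \cite{Va} used for reduction numbers.

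\begin{Lemma}\label{cone}
Let $(B,\mathfrak n)$ be a complete Noetherian local domain of multiplicity $e$, with a coefficient field $K$ of characteristic zero. Then any product of $e$ nilpotent elements of $\gr_{\mathfrak n}(B)$ is zero.
\end{Lemma}

\begin{proof}
Let $\theta$ be a system of parameters generating a reduction of $\mathfrak n$. Then $B$ is finite of rank $e$ over $C=K[[\theta]]$. The domain $\widetilde B=B[\mathfrak nz,z^{-1}]$ is finite of rank $e$ over $\widetilde C=C[\theta z,z^{-1}]$. Moreover $\widetilde C$ is normal, $z^{-1}\widetilde C$ is prime, and $\widetilde B/z^{-1}\widetilde B=\gr_{\mathfrak n}(B)$.

Let $g$ lie in the radical of $z^{-1}\widetilde B$. Its minimal polynomial over the fraction field of $\widetilde C$ has degree at most $e$. By \cite[Lemma 5.14 and Proposition 5.15]{AM}, the nonleading coefficients lie in $z^{-1}\widetilde C$. Hence $g^e\in z^{-1}\widetilde B$. So the $e$-th power of each nilpotent element of $\gr_{\mathfrak n}(B)$ is zero. The assertion now follows from the identity
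\[
e!\,g_1\cdots g_e=\sum_{S\subset\{1,\ldots,e\}}(-1)^{e-|S|}\Big(\sum_{i\in S}g_i\Big)^e.\qedhere
\]
\end{proof}

\begin{Proposition}\label{mult}
Let $K$ be algebraically closed, and suppose that $I_{d-1}\neq0$. Then $e(\Rc_\MM)\leq d^{\ell-1}$.
\end{Proposition}

\begin{proof}
For $a,b\gg0$ the number of generators $\mu(\mm^aI^b)$ is a polynomial in $a,b$ with leading form
\[
\sum_{j=0}^{n-1}m_j\,\frac{a^{n-1-j}b^j}{(n-1-j)!\,j!}.
\]
Verma's formula \cite{Ve} states that $e(\Rc_\MM)=\sum_jm_j$. For fixed $a$, the module $\bigoplus_b\mm^aI^b/\mm^{a+1}I^b$ is finite over $\Fc(I)$. Hence $m_j=0$ for $j\geq\ell$.

For a finite-dimensional subspace $U\subset A$ put $H_U(a,b)=\dim_KA_aU^b$. Let $W=I_d$ and $V=\bigoplus_{i\leq d}I_i$. The ideal $\mm^aI^b$ is generated in degrees at most $a+db$. The sum of its components in these degrees is $A_aV^b$, and its component of degree $a+db$ is $A_aW^b$. Applying this also to $\mm^{a+1}I^b$, we obtain
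\begin{equation}\label{mu}
\mu(\mm^aI^b)=H_W(a+1,b)-\big(H_V(a+1,b)-H_V(a,b)\big).
\end{equation}

The leading coefficients of these Hilbert functions are intersection numbers. We use the standard fact that an intersection number of nef divisors does not decrease when a factor $D$ is replaced by a nef divisor $D'$ such that $D'-D$ is linearly equivalent to an effective divisor.

On the closed graph of the rational map from $\PP^{n-1}$ defined by $W$, let $L$ and $D_W$ be the base point free divisors given by $A_1$ and $W$. Put $p_j=L^{n-1-j}D_W^j$. Then $H_W$ has leading form
\[
\sum_{j=0}^{n-1}p_j\,\frac{a^{n-1-j}b^j}{(n-1-j)!\,j!}.
\]
We have $p_0=1$, and $p_j\leq d^j$ because $W\subset A_d$.

Now choose $0\neq g\in I_{d-1}$ and put $V'=Kg+W\subset V$. Both $V'$ and $V$ contain $g,gx_1,\ldots,gx_n$, so they map $\mathbb A^n$ birationally onto its image. Choose a normal projective birational model of $\mathbb A^n$ on which $A_1$, $V'$ and $V$ define morphisms. Let $L$, $D_{V'}$ and $D_V$ be the pullbacks of hyperplanes. For $U=V'$ and $U=V$, the leading form of $H_U$ is
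\[
\sum_{j=0}^{n}(L^{n-j}D_U^j)\,\frac{a^{n-j}b^j}{(n-j)!\,j!}.
\]
The spaces $g^{b-i}A_aW^i$, $0\leq i\leq b$, lie in different degrees. Hence $H_{V'}(a,b)=\sum_{i=0}^bH_W(a,i)$. Comparing leading forms gives $L^{n-j}D_{V'}^j=p_{j-1}$, where $p_{-1}=0$. Since $V'\subset V$, it follows that $L^{n-j}D_V^j\geq p_{j-1}$. Thus \eqref{mu} yields
\[
m_j=p_j-L^{n-j}D_V^j\leq p_j-p_{j-1}.
\]
Summing over $j=0,\ldots,\ell-1$, we get $e(\Rc_\MM)\leq p_{\ell-1}\leq d^{\ell-1}$.
\end{proof}

\begin{Theorem}\label{index}
Suppose that $I$ is a monomial ideal, or that $K$ has characteristic zero. Then $\Nil^{\,d^{\ell-1}}=0$.
\end{Theorem}

\begin{proof}
For a monomial ideal, $\Nil$ is spanned by monomials, and neither $\ell$ nor the multiplication of monomials depends on $K$. So in both cases we may assume that $K$ has characteristic zero. After extending scalars, $K$ is also algebraically closed.

If $I_{d-1}=0$, then $I$ is generated in degree $d$, and $\Fc(I)\cong K[I_d]$ is a domain. Otherwise Proposition \ref{mult} applies. The domain $\Rc$ is positively graded by the degree in $x_1,\ldots,x_n$, so its $\MM$-adic completion is a domain. Since $\Fc(I)\subset\gr_\MM(\Rc)$, Lemma \ref{cone} gives the result.
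\end{proof}

The next example shows that, for fixed $\ell$, the best exponent is asymptotic to $d^{\ell-1}$ as $d\to\infty$.

\begin{Example}\label{sharp}
Let $d>\ell\geq2$ and $c=d-1$. In $K[x_1,\ldots,x_\ell,z]$ let $I=(g_1,\ldots,g_\ell,x^bz)$, where
\[
g_1=x_1^c,\quad g_2=x_2^c,\quad g_i=x_{i-1}x_i^{c-1}\ \ (3\leq i\leq\ell),\quad b=(1,c-\ell+1,1,\ldots,1).
\]
The exponents $\gamma_i$ of the $g_i$ are linearly independent. Write $b=\sum\lambda_i\gamma_i$ and put $\lambda_{\ell+1}=0$. Then
\[
\lambda_1=\frac1c,\qquad\lambda_2=\frac{c-\ell+1-\lambda_3}{c},\qquad\lambda_i=\frac{1-\lambda_{i+1}}{c-1}\quad(3\leq i\leq\ell).
\]
These numbers are positive and have sum $1$. For $i\geq3$ the denominator of $\lambda_i$ in lowest terms is $(c-1)^{\ell-i+1}$. So their least common denominator is $N=c(c-1)^{\ell-2}$.

We have $(x^bz)^k\in\mm I^k$ if and only if $g^u$ divides $x^{pb}$ for some $u$ with $1\leq p=|u|\leq k$. Both monomials have degree $pc$, so this means $u=p\lambda$. Hence the class of $x^bzt$ is nilpotent of order exactly $N=(d-1)(d-2)^{\ell-2}$. Also $\Fc(I)_{\red}\cong K[g_1,\ldots,g_\ell]$, so the analytic spread is $\ell$.
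\end{Example}

The same order of growth occurs without the extra variable.

\begin{Example}\label{sharpn}
Let $n\geq2$ and $c\geq3$. Put $\gamma_1=ce_1$ and $\gamma_i=e_{i-1}+ce_i$ for $2\leq i\leq n$. Define $w$ by $\langle w,\gamma_i\rangle=1$ for all $i$. Then $w(1)=1/c$ and $w(i)=(1-w(i-1))/c$. Hence $w(i)\geq(c-1)/c^2$, and $w(n)$ has denominator $c^n$ in lowest terms.

So there is $b\in\ZZ^n$ with $\langle w,b\rangle\in c^{-n}+\ZZ$. Reduce its coordinates in the basis $\gamma_1,\ldots,\gamma_n$ modulo $1$, and then add a suitable positive multiple of $\gamma_1$. This gives an integer vector $b=\sum\lambda_i\gamma_i$ with $\lambda_i\geq0$ and $\sum\lambda_i=n+c^{-n}$.

The ideal $I=(x^{n\gamma_1},\ldots,x^{n\gamma_n},x^b)$ is generated in degrees at most $n(c+1)$. The class of $x^bt$ is nilpotent because $\sum\lambda_i>n$. But $x^{kb}\in x_iI^k$ implies $kc^{-n}\geq w(i)$. Thus its order is at least $(c-1)c^{n-2}$.
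\end{Example}

\section{The structure of the fiber ring of a monomial ideal}

We return to monomial ideals and the notation of Section 1. Our goal is Theorem \ref{limit}. The point of the proof is that all factorizations of a nonzero monomial stay close to one compact face. We begin with a single factorization. For $n=2$, a decomposition of large powers of the following kind is due to Rath and Rissner \cite{RR}.

\begin{Proposition}\label{near}
Let $r=\ell(d^{\ell-1}-1)$. If $y^u\neq0$, then $\sum_{a_j\notin F}u(j)\leq r$ for some $F\in\Fc_c$. In particular,
\[
I^k=I^r\sum_{F\in\Fc_c}I_F^{k-r}\qquad\text{for all }k\geq r.
\]
\end{Proposition}

\begin{proof}
As long as $\supp u\notin\Sigma$, choose a minimal $\tau\notin\Sigma$ inside $\supp u$, and lower $u(j)$ by one for each $j\in\tau$. By Theorem \ref{generators} each step removes at most $\ell$ factors. Each $y_\tau$ is nilpotent, so by Theorem \ref{index} there are fewer than $d^{\ell-1}$ steps.
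\end{proof}

The next two lemmas give two ways to compare different factorizations. Both use familiar tools of integer programming. Trung \cite{T} bounds determinants by volumes of simplices, and applies the Steinitz lemma in the manner of \cite{EW}, to study the associated primes of $A/I^k$.

\begin{Lemma}\label{weight}
Each compact face $F$ is contained in a face $F_w$, where $w\in\RR^n_{>0}$ satisfies $\delta_w(y_j)\in\{0,1,\ldots,d^\ell\}$ for all $j$.
\end{Lemma}

\begin{proof}
Consider the polyhedron of all $(w,c)\in\RR^{n+1}$ with $w(i)\geq1$ for all $i$ and $\langle w,a_j\rangle\geq c$ for all $j$. It contains no line. The equations $\langle w,a_j\rangle=c$ for $a_j\in F$ define a nonempty face of it. Let $(w,c)$ be a vertex of this face, $Y=\{i:w(i)>1\}$, and $p=|Y|$.

The constraints which are tight at a vertex have rank $n+1$. Hence $c=h(w)$ and $F\subset F_w$, and $F_w$ contains $p+1$ of the $a_j$ whose projections to $\RR^Y$ are affinely independent. In particular $p+1\leq\ell$.

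Put $\phi(a)=(a|_Y,\sum_{i\notin Y}a(i))\in\RR^{p+1}$. Then $\langle w,a\rangle-c$ is a nonconstant affine function of $\phi(a)$, and it vanishes at the images of our $p+1$ points. After scaling $w$, the number $\delta_w(y_j)$ is therefore $(p+1)!$ times the volume of the simplex spanned by these images and $\phi(a_j)$. This simplex has integral vertices and lies in $\{z\geq0:|z|\leq d\}$. So $\delta_w(y_j)$ is an integer not exceeding $d^{p+1}$.
\end{proof}

\begin{Lemma}\label{average}
Put $g=(2nd)^{n-1}$. Let $u_1,\ldots,u_p$ be factorizations of a nonzero monomial $v$, and let $\tau\subset\{1,\ldots,s\}$ have at most $n$ elements. Then $v$ has a factorization $u$ with
\[
u(j)\geq\frac1p\sum_{i=1}^pu_i(j)-(p-1)ng\qquad\text{for all }j\in\tau.
\]
\end{Lemma}

\begin{proof}
The Steinitz lemma \cite{GS} says the following: in an $m$-dimensional normed space, finitely many vectors of norm at most $1$ with sum zero can be ordered so that all partial sums have norm at most $m$. The partial sums of a minimal zero-sum family are distinct. Hence each zero-sum family of integer vectors in $[-d,d]^{n-1}$ splits into zero-sum families of size at most $(2(n-1)d+1)^{n-1}\leq g$.

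Let $u'$ and $u''$ be factorizations of $v$. Pair their factors, and apply this to the differences of the exponents, with the last coordinate omitted. We obtain $u'=\sum_\alpha u'_\alpha$ and $u''=\sum_\alpha u''_\alpha$ with $|u'_\alpha|=|u''_\alpha|\leq g$, such that $f^{u'_\alpha}$ and $f^{u''_\alpha}$ differ at most in the exponent of $x_n$. As $v\neq0$, both are minimal generators of the same power of $I$, so they are equal. Thus
\[
u(\eta)=u'+\sum_\alpha\eta_\alpha(u''_\alpha-u'_\alpha)
\]
is a factorization of $v$ whenever all $\eta_\alpha\in\{0,1\}$.

Let $0\leq\lambda\leq1$. The vectors $\eta$ with entries in $[0,1]$ for which $u(\eta)$ agrees with $(1-\lambda)u'+\lambda u''$ on $\tau$ form a nonempty polytope. A vertex of it has at most $|\tau|$ nonintegral entries. Rounding them, we get a factorization which differs from $(1-\lambda)u'+\lambda u''$ by at most $ng$ in each coordinate $j\in\tau$.

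Now use induction on $p$. Take for $u'$ the factorization obtained from $u_1,\ldots,u_{p-1}$, and put $u''=u_p$ and $\lambda=1/p$.
\end{proof}

For $F\in\Fc_c$ and an integer $q\geq1$ we define
\[
K_q[F]=\Rc/\big(\mm,\ (f_jt)^q:a_j\notin F\big).
\]
This ring is a finite $K[F]$-module, and its reduced ring is $K_1[F]=K[F]$. For $G\subset F$ there is a natural surjection $K_q[F]\to K_q[G]$. These maps form an inverse system, which for $q=1$ is the one defined in \cite{S}.

\begin{Theorem}\label{limit}
Let $I\subset K[x_1,\ldots,x_n]$ be a nonzero proper monomial ideal of analytic spread $\ell$, generated in degrees at most $d$. Then the natural map
\[
\pi_q:\Fc(I)\longrightarrow\varprojlim_{F\in\Fc_c}K_q[F]
\]
is surjective for every $q\geq1$. Moreover:
\begin{enumerate}
\item[\rm(a)] $\pi_1$ induces an isomorphism $\Fc(I)_{\red}\cong\varprojlim_{F\in\Fc_c}K[F]$;
\item[\rm(b)] $\pi_q$ is an isomorphism if $q\geq\ell d^{2\ell-1}$, and also if $q\geq n^3(2nd)^{n-1}$.
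\end{enumerate}
\end{Theorem}

\begin{proof}
All maps are $\ZZ^{n+1}$-graded and $\Fc_c$ is finite. So we may work in the multidegree of one nonzero monomial $v$. Put $\tau(v)=\{j:y_j^q\text{ divides }v\}$. The image of $v$ in $K_q[F]$ is nonzero if and only if $a_j\in F$ for all $j\in\tau(v)$.

If $\tau(v)\notin\Sigma$, there is no such $F$, and the limit is zero in this multidegree. If $\tau(v)\in\Sigma$, there is a smallest such face, possibly the empty one. A compatible family is determined by its entry at that face, so it is a scalar multiple of $\pi_q(v)\neq0$. Hence $\pi_q$ is surjective, and $\Ker\pi_q$ is spanned by the $v$ with $\tau(v)\notin\Sigma$.

(a) We have $\Ker\pi_1=\bigcap_F\pp_F=\Nil$.

(b) We must show that $\tau(v)\in\Sigma$ for each nonzero monomial $v$.

\medskip
Case 1: $q\geq\ell d^{2\ell-1}$. Apply Proposition \ref{near} to a factorization of $v$, and Lemma \ref{weight} to the resulting face. This gives $w$ with all $\delta_w(y_j)$ integral and $\delta_w(v)\leq rd^\ell<q$. For $j\in\tau(v)$ we have $q\,\delta_w(y_j)\leq\delta_w(v)$. Hence $\delta_w(y_j)=0$, that is, $a_j\in F_w$.

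\medskip
Case 2: $q\geq n^3g$, where $g=(2nd)^{n-1}$. Suppose that $\tau(v)$ contains a minimal set $\tau\notin\Sigma$. By Theorem \ref{generators} we have $|\tau|\leq\ell\leq n$. For each $j\in\tau$ choose a factorization $u_j$ of $v$ with $u_j(j)\geq q$. Lemma \ref{average} gives a single factorization $u$ with
\[
u(j)\geq q/n-(n-1)ng\geq ng\geq d^{\ell-1}\qquad\text{for all }j\in\tau.
\]
So the $d^{\ell-1}$-th power of the nilpotent element $y_\tau$ divides $v$. By Theorem \ref{index} we get $v=0$, a contradiction.
\end{proof}

\begin{Remarks}
1. The limit does not change if the empty face is omitted. In the proof this matters only when $\tau(v)=\emptyset$. In that case it is enough to note that any two vertices of $\conv(I)$ are joined by a path of compact edges.

2. If $y_j$ is nilpotent, then $y_j^q\in\Ker\pi_q$. Take $c=\lfloor d/n\rfloor-1$ in Example \ref{sharpn}. It follows that, for fixed $n$, the least $q$ which works for all monomial ideals generated in degrees at most $d$ has order exactly $d^{n-1}$. For fixed $\ell$ and arbitrary $n$ a gap remains: for $d>\ell\geq2$, this least $q$ lies between $(d-1)(d-2)^{\ell-2}$ and $\ell d^{2\ell-1}$, by Example \ref{sharp}.
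\end{Remarks}

\section{On the associated primes and the depth of the fiber ring}

In this section we fix a Newton polyhedron up to dilation and let the ideal vary. We say that a monomial ideal $L$ is \emph{similar} to $I$ if $\conv(L)=k\conv(I)$ for an integer $k\geq1$, that is, if $\overline L=\overline{I^k}$. We then identify the faces of the two polyhedra.

\begin{Theorem}\label{ass}
Let $I$ be an $\mm$-primary monomial ideal in $n\geq2$ variables.

{\rm(a)} There is a monomial ideal similar to $I$ whose fiber ring is reduced and Cohen--Macaulay.

{\rm(b)} Let $\Ac\subset\Fc_c$, and let $\beta\geq0$ be an integer. There is a monomial ideal $L$ similar to $I$ with
\[
\Ass\Fc(L)=\{\pp_F:F\in\Ac\}\qquad\text{and}\qquad\depth\Fc(L)=\beta
\]
if and only if the following conditions hold:
\begin{enumerate}
\item $\Ac$ contains all compact facets;
\item $\beta\leq\dim F+1$ for all $F\in\Ac$;
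\item if $\beta=0$, then $\emptyset\in\Ac$.
\end{enumerate}
\end{Theorem}

In the proof we allow rational exponents. Let $X\subset\QQ^n_{\geq0}$ be finite. By the fiber ring of $X$ we mean that of the monomial ideal obtained by clearing denominators. Its basis in degree $k$ consists of the minimal elements among the sums of $k$ points of $X$. This ring does not change when the coordinates are multiplied by positive rational numbers. So we may replace $\conv(I)$ by its image $P$ under such a diagonal map, and look for $X$ with $\conv(X)+\RR^n_{\geq0}=P$. Undoing the map and multiplying by a common denominator then gives an ideal similar to $I$.

Since $P$ meets every coordinate axis, it is cut out of $\RR^n_{\geq0}$ by the inequalities of its compact facets. Each compact face lies in such a facet. We denote the union of the compact facets by $\Delta$.

\begin{Lemma}\label{stretch}
One can choose $P$ with integral vertices and with the following property. For all integers $k,\nu\geq1$ and all $b\in kP\cap\frac1\nu\ZZ^n$, there is $b^*\in k\Delta\cap\frac1\nu\ZZ^n$ with $b^*\leq b$. If $b\notin k\Delta$ and $b(n)>0$, then moreover $b^*(n)<b(n)$.
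\end{Lemma}

\begin{proof}
The face $P_i=P\cap(\RR^i\times0)$ is cut out of $\RR^i_{\geq0}$ by inequalities
\[
z(i)\geq c-\sum_{j<i}w(j)z(j)
\]
with positive rational $c$ and $w(j)$, one for each of its compact facets. Stretching the $i$-th axis by an integer multiplies all these coefficients by that integer, and leaves $P_1,\ldots,P_{i-1}$ unchanged. Doing this for $i=1,\ldots,n$ in turn, we make all coefficients integral.

Given $b$, let $b(i)$ be its last nonzero coordinate. Lower it as far as possible inside $kP_i$. The new value still belongs to $\frac1\nu\ZZ$. Either we have reached a compact face, or the new value is $0$ and we repeat. As $0\notin kP$, the process ends on $k\Delta$. If $b\notin k\Delta$ and $b(n)>0$, the first step lowers $b(n)$ strictly.
\end{proof}

We fix such a $P$. Its positive integer multiples have the same property. Consider the graded algebra with basis $[b,k]$, where $k\in\NN$ and $b\in k\Delta\cap\frac12\ZZ^n$. The degree of $[b,k]$ is $k$. The product of $[b,k]$ and $[b',k']$ is $[b+b',k+k']$ if $b+b'\in(k+k')\Delta$, and is zero otherwise. We write this algebra as $B\oplus M$, where the subring $B$ is spanned by the $[b,k]$ with $b\in\ZZ^n$, and the $B$-module $M$ is spanned by the others. The next lemma is a variant of Kouchnirenko's theorem on the graded ring of a Newton filtration \cite{K}.

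\begin{Lemma}\label{CM}
The ring $B$ is reduced and Cohen--Macaulay of dimension $n$, and $M$ is a maximal Cohen--Macaulay $B$-module.
\end{Lemma}

\begin{proof}
Write the inequalities of the compact facets as $\langle w,z\rangle\geq1$, and let $\varphi(z)$ be the minimum of these linear forms. Then $k\Delta=\{z\geq0:\varphi(z)=k\}$. Choose $\nu$ with $\varphi(\frac12\NN^n)\subset\frac1\nu\ZZ$. The semigroup
\[
\{(b,k)\in\tfrac12\NN^n\times\tfrac1\nu\ZZ:\ k\leq\varphi(b)\}
\]
is normal affine of rank $n+1$. Its semigroup ring is Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. So the quotient $C$ by the monomial $(0,-1/\nu)$ is Cohen--Macaulay of dimension $n$. It has the pairs $(b,\varphi(b))$ as a basis.

Grade $C$ by the finite group $(\frac12\ZZ^n\times\frac1\nu\ZZ)/\ZZ^{n+1}$. Then $B$ is the component of degree zero, and $M$ is a sum of components. Hence $C$ is finite over $B$, and both $B$ and $M$ are direct summands of it. Finally, $B$ is reduced because it is $\ZZ^{n+1}$-graded and no basis element is nilpotent.
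\end{proof}

Replacing $P$ by $cP$ replaces $B$ and $M$ by the Veronese ring $B^{(c)}$ and the module $M^{(c)}=\bigoplus_kM_{ck}$. So we may assume that $B$ is generated in degree one. By Lemma \ref{stretch} with $\nu=1$, the ring $B$ is then the fiber ring of $\Delta\cap\ZZ^n$. This proves Theorem \ref{ass}(a).

To obtain nilpotent elements we add generators slightly above $\Delta$. For a $B$-module $E$ we write $B\ltimes E$ for the ring $B\oplus E$ with $E^2=0$.

\begin{Proposition}\label{layers}
Suppose that $B$ and $M$ are generated in degree one. For $i=1,\ldots,m$ let $N_i'\subset N_i\subset M$ be submodules generated by basis elements of degree one, such that $b(n)>0$ for all $[b,k]\in N_i$. Put
\[
E=M\oplus\bigoplus_{i=1}^m\big(N_i'\oplus N_i/N_i'\big).
\]
Then $B\ltimes E$ is the fiber ring of a finite set $X$ with $\conv(X)+\RR^n_{\geq0}=P$.
\end{Proposition}

\begin{proof}
Put $h_i=ie_1+(4m+3-2i)e_n$ for $0\leq i\leq m$, and $h_i'=h_i-e_n$ for $1\leq i\leq m$. Two of these vectors with different indices are incomparable. The sum of any two of them, equal or not, is strictly greater than $h_0$. Fix a rational number $\eps$ with $0<\eps(4m+3)<1/2$.

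To each basis element of $B\ltimes E$ coming from $[b,k]$ we attach the point $b+\eps h$. Here $h=0$, $h_0$, $h_i'$ or $h_i$, according as the element belongs to the summand $B$, $M$, $N_i'$ or $N_i/N_i'$. Let $X_k$ be the set of points obtained in degree $k$.

Suppose that $b+\eps h\leq b'+\eps h'$ for two basis elements of degree $k$. By the choice of $\eps$ we have $b\leq b'$. Both lie on $k\Delta$, so $b=b'$. The vectors $h$ attached to one pair $[b,k]$ are pairwise incomparable, so $h=h'$. Hence distinct basis elements give incomparable points of $X_k$.

Next let $p=b+\eps h\in X_k$ and $p'=b'+\eps h'\in X_{k'}$, where $k,k'\geq1$. If the corresponding product in $B\ltimes E$ is nonzero, then $p+p'$ is the point attached to it. We claim that otherwise $p+p'$ is strictly greater than a point of $X_{k+k'}$.

If $h=h'=0$, this follows from Lemma \ref{stretch} with $\nu=1$. So assume $h\neq0$, and let $b^*\leq b+b'$ be given by that lemma with $\nu=2$. One of $b^*$ and $b^*+\eps h_0$ belongs to $X_{k+k'}$. There are three cases.
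\begin{enumerate}
\item[(i)] $h'\neq0$. Then $h+h'>h_0$, and so $p+p'>b^*+\eps h_0$.
\item[(ii)] $h'=0$ and $b+b'\notin(k+k')\Delta$. If $h=h_0$, then $p+p'>b^*+\eps h_0$. If $h\neq h_0$, then $b(n)>0$. Hence $b+b'\geq b^*+\frac12e_n$, and the same inequality holds.
\item[(iii)] $h'=0$ and $b+b'\in(k+k')\Delta$. The product can vanish only if $h=h_i$ and $[b+b',k+k']\in N_i'$ for some $i\geq1$. Then $p+p'>b+b'+\eps h_i'\in X_{k+k'}$.
\end{enumerate}
This proves the claim.

By induction, each sum of $k$ points of $X=X_1$ is greater than or equal to a point of $X_k$. Since $B\ltimes E$ is generated in degree one, each point of $X_k$ is such a sum. So $X_k$ is exactly the set of minimal sums, and by the claim the two multiplications agree. Finally, $X$ lies in $P$ and contains its vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ass}(b)]
The conditions are necessary. Indeed, minimal primes are associated, the depth is at most $\dim\Fc(L)/\pp$ for each associated prime $\pp$, and $\pp_\emptyset$ is the graded maximal ideal.

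Conversely, assume (1)--(3). After passing to a multiple of $P$, the ring $B$ is generated in degree one, and each compact facet $F$ has a point $p_F\in\frac12\ZZ^n\setminus\ZZ^n$ in its relative interior. For the latter, take a lattice point of $F$ far from its relative boundary, and add half of a primitive lattice vector parallel to $F$. For each compact face $G$, the ring $K[G]=B/\pp_G$ is now the ring of all lattice points in the cone over $G$. So it is Cohen--Macaulay of dimension $\dim G+1$. Fix $c\geq3$ such that $M$ is generated in degrees at most $c$.

Let $G\in\Fc_c$ with $\dim G\leq n-2$. Choose a compact facet $F\supset G$, and put $N=[p_F,1]B\subset M$. As $F$ is the only compact face containing $p_F$, we have $N\cong K[F](-1)$. Also $p_F(n)>0$, so $b(n)>0$ for all $[b,k]\in N$.

If $G\neq\emptyset$, put $N'=\pp_GN$, which is generated in degree two. If $G=\emptyset$, choose distinct monomials $y,y'\in K[F]$ of degree one, and put $v=[p_F,1]\,y\,(y')^{c-2}$. Let $N'$ be spanned by all monomials of $N$ of degree at least $c$, except $v$. This module is generated in degree $c$. To see this, let $y''\in K[F]$ be a monomial of degree one. One of $y,y'$ differs from $y''$, and exchanging it with $y''$ writes $vy''$ as a multiple of another monomial of degree $c$.

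Now replace $P$ by $cP$, and put $N_G=N^{(c)}$ and $N_G'=(N')^{(c)}$. The hypotheses of Proposition \ref{layers} hold for any finite list of pairs $N_G'\subset N_G$ and $N_G'\subset N_G'$. Passing to Veronese modules preserves the Cohen--Macaulay property. Hence $N_G$ and $N_G/N_G'$ are nonzero maximal Cohen--Macaulay modules over the domains $K[F]$ and $K[G]$, respectively. For $G=\emptyset$ the quotient is $K$. The long exact sequence of local cohomology now gives
\[
\begin{aligned}
\Ass N_G/N_G'&=\{\pp_G\},&\qquad\depth N_G/N_G'&=\dim G+1,\\
\Ass N_G'&=\{\pp_F\},&\depth N_G'&=\dim G+2.
\end{aligned}
\]

Apply Proposition \ref{layers} to the pairs $N_G'\subset N_G$ for all $G\in\Ac$ with $\dim G\leq n-2$. If $\beta\geq1$, include also one pair $N_G'\subset N_G'$ with $\dim G=\beta-2$. Such a face exists because $\beta\leq n$.

The ring $B\ltimes E$ is finite over $B$ and has nilradical $E$. So its associated primes and its depth are those of the $B$-module $B\oplus E$. By Lemma \ref{CM} and the formulas above, the associated primes are the $\pp_G$ with $G\in\Ac$. By (2) and (3) the depth is $\beta$.
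\end{proof}

The hypothesis that $I$ is $\mm$-primary cannot be dropped from Theorem \ref{ass}(a).

\begin{Example}\label{tripod}
Let $I=(xyz^2,\,y^2z^3,\,x^2z^4,\,x^3y^2)\subset K[x,y,z]$. We show that no monomial ideal similar to $I$ has a reduced fiber ring.

The exponents of the generators are $a=(1,1,2)$ and $a+v_i$, where $v_1=(-1,1,1)$, $v_2=(1,-1,2)$ and $v_3=(2,1,-2)$. We have
\begin{equation}\label{legs}
v_1+v_2=3e_3,\qquad v_2+v_3=3e_1,\qquad 2v_1+v_3=3e_2.
\end{equation}
So the $v_i$ form a basis of $\RR^3$. For $w\in\RR^3_{>0}$ at most one of the numbers $\langle w,v_i\rangle$ is nonpositive, and any one of them can be zero. Hence the maximal compact faces are the three edges $[a,a+v_i]$.

Suppose that $\conv(L)=k\conv(I)$ and that $\Fc(L)$ is reduced. Let $\rho_i$ be the least positive number for which $ka+\rho_iv_i$ is the exponent of an element of $G(L)$. By Corollary \ref{reduced}, each element of $G(L^2)$ has an exponent $2ka+\lambda v_i$ with $\lambda=0$ or $\lambda\geq\rho_i$. For one of them we have
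\[
\rho_1v_1+\rho_2v_2-\lambda v_i\geq0.
\]
The coefficient of $v_3$ on the left is nonpositive. By \eqref{legs}, the left side is therefore a multiple of $v_1+v_2$. If $\rho_1>\rho_2$, this forces $i=1$ and $0<\lambda=\rho_1-\rho_2<\rho_1$, which is impossible. The case $\rho_2>\rho_1$ is excluded in the same way, so $\rho_1=\rho_2$. The other two relations in \eqref{legs} likewise give $\rho_2=\rho_3$ and $\rho_1=2\rho_3$, a contradiction.
\end{Example}

For ideals which are not $\mm$-primary, we do not know which associated primes and depths occur.

\end{document}
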